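# A short proof of the universal tail profile of Gaussian multiplicative chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wong's theorem on the right tail of subcritical Gaussian multiplicative chaos in any dimension. It uses no renewal theorem, no Laplace transform or Tauberian theorem, and no bound on suprema of Gaussian processes. It needs only continuity of the regular part of the covariance, so it also removes Wong's decomposition hypothesis, as he conjectured.

## 1. The result

Fix $d\ge1$ and $0<\gamma<\sqrt{2d}$, and put
$$p=\frac{2d}{\gamma^2},\qquad q=p-1>0 .$$
Let $D\subset\mathbb R^d$ be bounded and open. Let $X$ be a centred Gaussian field on $D$ with covariance
$$K(x,y)=-\log|x-y|+f(x,y),\qquad f\in C(\overline D\times\overline D).\tag{1}$$
Let $M(dx)=e^{\gamma X(x)-\frac{\gamma^2}{2}\mathbb E X(x)^2}dx$ be its multiplicative chaos, and write $M(g)=\int_D g\,dM$.

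**Theorem.** *There is a constant $\overline C\in(0,\infty)$, depending only on $\gamma$ and $d$, such that for every covariance (1) and every continuous $g\ge0$ on $\overline D$,*
$$\lim_{t\to\infty}t^{p}\,\mathbb P(M(g)>t)=\frac{q}{q+1}\,\overline C\int_D e^{dq f(v,v)}g(v)^{p}\,dv .\tag{2}$$

With $Q=\frac\gamma2+\frac d\gamma$ we have $q=\frac2\gamma(Q-\gamma)$. To treat a bounded open subset $A$ of a larger domain, restrict the field and take $D=A$. Thus the theorem contains [W, Theorem 1.1]. Our $\overline C$ is Wong's $\overline C_{\gamma,d}$, since both are defined by the limit in Proposition 1 below.

### Previous results

Barral and Jin [BJ] obtained the power law for $f=0$ on the unit interval. Rhodes and Vargas [RV19] introduced the localisation identity, (10) below. They proved (2) for $d=2$, $g=1$, sets with $C^1$ boundary, and locally Hölder positive definite $f$. They also identified $\overline C$ with the Liouville reflection coefficient and gave an error term for $f=0$.

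Wong [W] proved (2) in all dimensions, assuming that $f=f_+-f_-$ where $f_\pm$ are covariances of continuous Gaussian fields. He conjectured that this assumption is unnecessary [W, §1.3]. I know of no other proof of his theorem and no earlier proof of the conjecture.

### What is new

As in [RV19] and [W], we reduce (2) to the tail of the chaos with a singularity $|x-v|^{-\gamma^2}$ inserted. As in [W], we treat the pure logarithmic kernel first and then compare. We replace both main steps by elementary arguments.

1. **The pure logarithmic kernel.** Here [W] uses Goldie's implicit renewal theorem [G]. We observe instead that the rescaled tail is *monotone*, so its limit exists automatically. The reason is that the tail of the mass of a shrinking ball solves a heat equation and decreases in time (Proposition 1).

2. **General kernels.** Here [W] passes to Laplace-type transforms, estimates the error in Kahane's interpolation formula, and returns by Karamata's Tauberian theorem. This needs a separate a priori tail bound, which is obtained from the decomposition of $f$ and Gaussian concentration. We replace all of this by Lemma 2, which compares tails directly through Kahane's inequality for the function $x\mapsto x\wedge t$. The lemma gives both the a priori bound and the sharp constant, so the decomposition is never needed.

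No result of [W] or [RV19] is assumed.

## 2. Standard facts

We use three classical facts about chaos with a covariance of the form (1). All three are also used in [W]. Throughout, $N$ is a standard normal variable independent of everything else, and
$$W_a=\exp\big(\gamma\sqrt a\,N-\gamma^2a/2\big).$$

**(F1) Construction** [B, Theorem 1.1]. Let $X_\varepsilon=X*\theta_\varepsilon$, with $\theta\ge0$ a smooth compactly supported mollifier, and let $M_\varepsilon(dx)=e^{\gamma X_\varepsilon(x)-\frac{\gamma^2}2\mathbb EX_\varepsilon(x)^2}dx$. Then $M_\varepsilon(h)\to M(h)$ in $L^1$ for $h\in C_c(D)$, and $\mathbb EM(dx)=dx$.

It follows that the law of $M$ is determined by $K$, and that the construction is compatible with restrictions, translations and dilations. Adding a constant $a\ge0$ to $K$ turns $M$ into $W_aM$.

**(F2) Kahane's inequality** [K], [RV14, Theorem 2.1]. Let $M,M'$ correspond to covariances $K\le K'$ on $D$, and let $h:D\to[0,\infty]$ be continuous. Then
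$$\mathbb E[M'(h)\wedge t]\le\mathbb E[M(h)\wedge t]\qquad(t>0).$$
This is the convexity inequality for the bounded concave function $x\wedge t$ on $[0,\infty)$. It passes from mollified fields to the chaos by (F1), and from $h\in C_c(D)$ to general $h$ by monotone convergence.

**(F3) Moments** [K], [RV14, §2.1]. We have $\mathbb E M(D)^b<\infty$ for $0<b<p$.

We also need the reference kernels
$$\Lambda_L(x,y)=L-\log|x-y|,\qquad L\in\mathbb R .$$
There is $r_0=r_0(d)>0$ such that $\Lambda_L$ is a covariance on balls of radius $r_0e^L$ [RV10]. Indeed,
$$\log_+\frac1{|s|}=(1-|s|)_++\int_0^1\Big(1-\frac{|s|}u\Big)_+\frac{du}u$$
is positive definite on $\mathbb R$. Putting $s=e\cdot(x-y)$ and averaging over unit vectors $e$ gives $-\log|x-y|+\text{const}$ for $|x-y|\le1$, and we rescale. (Fact (F3) is often stated for compact subsets of the domain. The form above follows by Kahane's comparison with $\Lambda_L$, for large $L$, on a ball containing $\overline D$.)

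Finally, for random variables $V,Z\ge0$ with $\mathbb EZ^q<\infty$,
$$\limsup_{t\to\infty}t^q\,\mathbb P(V+Z>t)=\limsup_{t\to\infty}t^q\,\mathbb P(V>t).\tag{3}$$
To see this, use $\mathbb P(V+Z>t)\le\mathbb P(V>(1-\eta)t)+\mathbb P(Z>\eta t)$. The last term is $o(t^{-q})$, and $\eta\in(0,1)$ is arbitrary.

## 3. The pure logarithmic kernel

Let $\mu$ be the chaos with covariance $\Lambda_0$ on $B(0,r_0)$, and put
$$S(r)=\int_{|x|<r}|x|^{-\gamma^2}\mu(dx).$$

**Proposition 1.** *There is $\overline C\in(0,\infty)$ such that, for every $0<r<r_0$, the function $t\mapsto t^q\,\mathbb P(S(r)>t)$ is nondecreasing and tends to $\overline C$.*

*Proof.* **Scaling.** Write $S_s=S(r_0e^{-s/\gamma^2})$ for $s\ge0$. Let $\Delta_n$ be the contribution to $S_0$ of the annulus $r_0e^{-(n+1)/\gamma^2}\le|x|<r_0e^{-n/\gamma^2}$. The substitution $x=cy$ with $c=e^{-s/\gamma^2}$ adds $s/\gamma^2$ to the covariance and multiplies $|x|^{-\gamma^2}dx$ by $c^{d-\gamma^2}$. Since $c^{d-\gamma^2}W_{s/\gamma^2}=e^{\sqrt sN-qs/2}$, we get
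$$S_s\overset{\rm law}=e^{\sqrt sN-qs/2}S_0,\qquad \Delta_n\overset{\rm law}=e^{\sqrt nN-qn/2}\Delta_0.\tag{4}$$

**A moment bound.** By (F3), $\Delta_0$ has all positive moments of order less than $p$. For $0<b<q$, the moments $\mathbb E\Delta_n^b=e^{-b(q-b)n/2}\,\mathbb E\Delta_0^b$ decay geometrically. Hence $S_0=\sum_{n\ge0}\Delta_n$ satisfies $\mathbb ES_0^b<\infty$, by subadditivity if $b\le1$ and by Minkowski's inequality otherwise. As in [W], we deduce
$$\mathbb E[S_0^q-S_1^q]<\infty.\tag{5}$$
For $q\le1$ this holds because $S_0^q-S_1^q\le\Delta_0^q$. For $q>1$ we have $S_0^q-S_1^q\le q\Delta_0S_0^{q-1}$. Apply Hölder's inequality with an exponent $\alpha\in(q,p)$ on $\Delta_0$, and note that $(q-1)\frac{\alpha}{\alpha-1}<q$.

**Monotonicity.** Put $u(s,z)=\mathbb P(S_s>e^z)$. Let $\Phi$ be the standard normal distribution function, with $\Phi(-\infty)=0$. For $s>0$, (4) gives
$$u(s,z)=\mathbb E\,\Phi\Big(\frac{\log S_0-z-qs/2}{\sqrt s}\Big).$$
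So $u$ is smooth for $s>0$ and solves
$$2\,\partial_su=\partial_z^2u+q\,\partial_zu .$$
Also $0<-\partial_zu\le(2\pi s)^{-1/2}$, where positivity holds because $\mathbb P(S_0>0)>0$.

The balls shrink as $s$ grows, so $\partial_su\le0$. Therefore $H=-e^{qz}\partial_zu$ satisfies
$$\partial_zH=-2e^{qz}\,\partial_su\ge0.\tag{6}$$
Thus $H(s,\cdot)$ increases from $0$ at $-\infty$ to a limit $\ell(s)\in(0,\infty]$. It follows that
$$e^{qz}u(s,z)=\int_0^\infty e^{-qy}H(s,z+y)\,dy$$
is nondecreasing in $z$ and tends to $\ell(s)/q$. For $0<s<s'$ we have $\mathbb E(S_s-S_{s'})^q<\infty$ by (F3). So by (3) the limit $\ell(s)/q$ does not depend on $s$. Call it $\overline C$.

**Finiteness.** Integrate (6) over $(s,z)\in(0,1)\times\mathbb R$. Since $S_s\uparrow S_0$ as $s\downarrow0$, Tonelli's theorem gives
$$q\,\overline C=2\int_{\mathbb R}e^{qz}\,\mathbb P(S_1\le e^z<S_0)\,dz=\frac2q\,\mathbb E[S_0^q-S_1^q].\tag{7}$$
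This is finite by (5). ∎

## 4. Comparing tails

The next lemma is about arbitrary random variables. It says that a variable squeezed between $U$ and $WU$ in the sense of (F2) has almost the same tail as $U$ when $W$ is close to $1$.

**Lemma 2.** *Let $U,V$ take values in $[0,\infty]$. Let $W>0$ be independent of $U$, with $\mathbb EW=1$ and*
$$\delta:=\big(\mathbb E[(W-1)_+W^q]\big)^{1/2}\in(0,\infty).$$
*Put $\lambda=1+\delta$. Suppose that for some $\beta<\infty$ and all $t>0$,*
$$\mathbb E[(WU)\wedge t]\le\mathbb E[V\wedge t]\le\mathbb E[U\wedge t],\qquad \mathbb P(U>t)\le\beta t^{-q}.$$

*(a) For all $t>0$ we have $t^q\,\mathbb P(V>t)\le\lambda^{q+1}\beta$.*

*(b) If $t^q\,\mathbb P(U>t)\to\beta$, then $\liminf_{t\to\infty}t^q\,\mathbb P(V>t)\ge(1-\delta\lambda)\lambda^{-q}\beta$.*

*Proof.* Let
$$J(t)=\mathbb E[U\wedge t]-\mathbb E[V\wedge t]=\int_0^t\big(\mathbb P(U>y)-\mathbb P(V>y)\big)\,dy .$$
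Independence and $\mathbb EW=1$ give $\mathbb E[U\wedge t]=\mathbb E[(WU)\wedge(Wt)]$. Hence
$$0\le J(t)\le\mathbb E\big[(WU)\wedge(Wt)-(WU)\wedge t\big]\le t\,\mathbb E\big[(W-1)_+\mathbf 1_{\{U>t/W\}}\big]\le\delta^2\beta\,t^{1-q},$$
where the last step conditions on $W$. Since tail probabilities are monotone on $[t,\lambda t]$,
$$\mathbb P(V>\lambda t)-\mathbb P(U>t)\le\frac{J(t)-J(\lambda t)}{\delta t}\le\mathbb P(V>t)-\mathbb P(U>\lambda t).$$
By the bounds on $J$, the middle term lies between $-\delta\lambda^{1-q}\beta t^{-q}$ and $\delta\beta t^{-q}$. The left inequality therefore gives $\mathbb P(V>\lambda t)\le\lambda\beta t^{-q}$, which is (a). The right one gives $\mathbb P(V>t)\ge\mathbb P(U>\lambda t)-\delta\lambda^{1-q}\beta t^{-q}$, which implies (b). ∎

## 5. Proof of the theorem

For $v\in D$ put
$$I_v=\int_D|x-v|^{-\gamma^2}M(dx),\qquad R_v=\int_D e^{\gamma^2K(v,x)}g(x)\,M(dx).$$
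Note that $M(\{v\})=0$ almost surely, and that $R_v\le e^{\gamma^2\|f\|_\infty}\|g\|_\infty I_v$.

### Step 1. The tail of $R_v$

We show that
$$\sup_{v\in D,\ t>0}t^q\,\mathbb P(I_v>t)<\infty,\tag{8}$$
$$\lim_{t\to\infty}t^q\,\mathbb P(R_v>t)=\overline C\,e^{dqf(v,v)}g(v)^q\qquad(v\in D).\tag{9}$$

Fix $v$ and write $D_r=D\cap B(v,r)$. Suppose that $L\in\mathbb R$, $a>0$ and $0<r<r_0e^L$ satisfy
$$L\le f\le L+a\quad\text{on }D_r\times D_r .$$
Let $V=\int_{D_r}|x-v|^{-\gamma^2}M(dx)$, and let $U$ be the same integral for the chaos with covariance $\Lambda_L$. The substitution $x=v+e^Ly$ turns $\Lambda_L$ into $\Lambda_0$. So we can realise $U$ in such a way that
$$U\le e^{(d-\gamma^2)L}S(re^{-L}),\qquad\text{with equality if }B(v,r)\subset D.$$
On $D_r$ we have $\Lambda_L\le K\le\Lambda_L+a$. By (F2) and Proposition 1, Lemma 2 applies with
$$W=W_a,\qquad \beta=\overline C\,e^{q(d-\gamma^2)L}.$$
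Its part (b) applies whenever $B(v,r)\subset D$.

*Proof of (8).* Take $L=-\|f\|_\infty$, $a=2\|f\|_\infty+1$ and $r=r_0e^L/2$. None of these depends on $v$. We have $I_v\le V+r^{-\gamma^2}M(D)$. Lemma 2(a) bounds the tail of the first term. Markov's inequality and $\mathbb EM(D)^q<\infty$ bound the tail of the second.

*Proof of (9).* Let $k(x)=e^{\gamma^2f(v,x)}g(x)$. Given $a>0$, take $L=f(v,v)-a/2$. By continuity, we can choose $r$ so small that the conditions above hold, $B(v,r)\subset D$, and $|k-k(v)|\le a$ on $B(v,r)$. Then
$$(k(v)-a)_+V\le R_v\le(k(v)+a)V+\|k\|_\infty r^{-\gamma^2}M(D).$$
By Lemma 2 and (3), the lower and upper limits of $t^q\,\mathbb P(R_v>t)$ lie between
$$(k(v)-a)_+^q\,(1-\delta\lambda)\lambda^{-q}\beta\qquad\text{and}\qquad(k(v)+a)^q\lambda^{q+1}\beta .$$
Let $a\to0$. Then $L\to f(v,v)$, and $\delta^2=\mathbb E[(W_a-1)_+W_a^q]\to0$ by dominated convergence. Both bounds therefore tend to
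$$k(v)^q\,\overline C\,e^{q(d-\gamma^2)f(v,v)}=\overline C\,e^{dqf(v,v)}g(v)^q .$$

### Step 2. Localisation

The localisation identity of [RV19] is
$$\mathbb P(M(g)>t)=\int_D g(v)\,\mathbb E\big[R_v^{-1}\mathbf 1_{\{R_v>t\}}\big]\,dv.\tag{10}$$
We include its proof, which works for every bounded Borel $g\ge0$.

Let $h\in C_c(D)$ and let $\varphi\ge0$ be bounded and continuous. By the Cameron–Martin theorem, weighting the law of $X$ by $e^{\gamma X_\varepsilon(v)-\frac{\gamma^2}2\mathbb EX_\varepsilon(v)^2}$ shifts $X$ by the continuous function $\gamma K_\varepsilon(v,\cdot)$, where $K_\varepsilon(v,x)=\int\theta_\varepsilon(v-y)K(y,x)\,dy$. This shift multiplies $M$ by $e^{\gamma^2K_\varepsilon(v,\cdot)}$. So for small $\varepsilon$,
$$\mathbb E\big[M_\varepsilon(h)\,\varphi(M(g))\big]=\int_D h(v)\,\mathbb E\,\varphi\big(M(ge^{\gamma^2K_\varepsilon(v,\cdot)})\big)\,dv .$$
We have $K_\varepsilon(v,x)\to K(v,x)$ for $x\ne v$, and $K_\varepsilon(v,x)\le-\log|x-v|+C$ uniformly in $\varepsilon$. Also $I_v<\infty$ almost surely, by (8). Thus (F1) on the left and dominated convergence on the right give
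$$\mathbb E\big[M(h)\,\varphi(M(g))\big]=\int_D h(v)\,\mathbb E\,\varphi(R_v)\,dv .$$
In each of $h$ and $\varphi$, both sides are integrals against finite measures. The identity therefore extends to bounded Borel $h$ and $\varphi$. Taking $h=g$ and $\varphi(x)=x^{-1}\mathbf 1_{\{x>t\}}$ gives (10).

### Step 3. Conclusion

Since $\frac tR\mathbf 1_{\{R>t\}}=\int_0^1\mathbf 1_{\{t<R\le t/y\}}\,dy$, identity (10) can be written as
$$t^{p}\,\mathbb P(M(g)>t)=\int_D\int_0^1 g(v)\,t^q\big[\mathbb P(R_v>t)-\mathbb P(R_v>t/y)\big]\,dy\,dv .$$
The integrand is uniformly bounded, by (8). By (9) it converges to $\overline C\,e^{dqf(v,v)}g(v)^{q+1}(1-y^q)$. Since $\int_0^1(1-y^q)\,dy=\frac q{q+1}$, bounded convergence gives (2). ∎

## 6. Two remarks

**Borel weights.** Formula (2) holds for every bounded Borel $g\ge0$, and hence for the mass of every Borel subset of $D$. Indeed, (8) and (10) give, with $C$ independent of $g$ and $t$,
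$$t^p\,\mathbb P(M(g)>t)\le C\,\|g\|_\infty^q\,\|g\|_{L^1(D)}.$$
Choose $g_n\in C(\overline D)$ with $0\le g_n\le\|g\|_\infty$ and $g_n\to g$ in $L^1$. Applying this bound to $|g-g_n|$ gives, for $\eta\in(0,1)$,
$$t^p\,\mathbb P\big(|M(g)-M(g_n)|>\eta t\big)\le C\eta^{-p}\|g\|_\infty^q\|g-g_n\|_{L^1(D)} .$$
Apply (2) to $g_n$ at the levels $(1\pm\eta)t$. Then let $t\to\infty$, $n\to\infty$ and $\eta\to0$, in that order.

**The constant.** Equation (7) says that $\overline C=\frac2{q^2}\,\mathbb E[S_0^q-S_1^q]$, which is one of Wong's representations. As a check, take $\gamma^2=d$. Then $q=1$ and $\overline C=2\,\mathbb E\Delta_0$, which is twice the volume of the unit ball. This gives $4$ for $d=1$ and $2\pi$ for $d=2$, in agreement with the explicit formulas recorded in [W, §1.1].
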